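# The Legendre functor for open mechanical systems: largest domain, universal target, and an obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez, Weisbart and Yassine proposed a Legendre functor from spans of Riemannian submersions to spans of Poisson maps. Nahari and Strobl showed that its formula gives Poisson maps only for flat submersions. We construct a Legendre functor with no flatness assumption and for non-quadratic Lagrangians. Its domain is the largest category of spans of convex Lagrangian systems that is closed under reversal. Its target contains the original Hamiltonian category as a full subcategory. Enlarging the target is unavoidable: no functor between the original categories gives every closed system its correct phase space, even up to diffeomorphism.

## 1. Introduction

### 1.1 Previous results

Baez, Weisbart and Yassine [BWY] model an open system by a span $A\leftarrow X\to B$. In their category $\mathsf{LagSy}$, the spaces are Riemannian manifolds with potentials and the maps are surjective Riemannian submersions. In $\mathsf{HamSy}$, the spaces are symplectic manifolds with Hamiltonians and the maps are surjective Poisson maps. Their main theorem [BWY, §5] asserts that
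$$Q\mapsto T^*Q,\qquad f\mapsto \flat\circ Tf\circ\sharp$$
defines a functor $\mathsf{LagSy}\to\mathsf{HamSy}$ preserving paths of motion.

Nahari and Strobl [NS, Proposition 6.1] corrected this: $\flat\circ Tf\circ\sharp$ is Poisson if and only if $f$ is *flat*, meaning that its horizontal distribution is integrable. So the construction works only for flat submersions. It excludes, for example, the map $SO(3)\to S^2$ recording the axis of a symmetric top.

Nahari and Strobl also construct a functor into "$\mathcal I$-Poisson manifolds", but it acts on single submersions rather than on spans. Among later frameworks, [AW] treats kinematics and [CLS] uses a different, directed composition. To my knowledge, the flat case is the best previous result for these span categories, and it was not known whether some other functor $\mathsf{LagSy}\to\mathsf{HamSy}$ could work.

### 1.2 Setting

Manifolds are nonempty and of constant dimension. A *leg* is a surjective submersion. A *decoration* $d$ of a manifold $M$ is of one of two kinds:

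- a Lagrangian $L\in C^\infty(TM)$;
- a pair $(\omega,H)$ consisting of a closed 2-form and a function.

Decorations can be added and pulled back, and we usually omit pullbacks from the notation.

Spans of legs $A\xleftarrow{f}X\xrightarrow{g}B$ and $B\xleftarrow{f'}Y\xrightarrow{g'}D$ between decorated manifolds are glued by the rule of [BWY]:
$$X*Y=X\times_BY,\qquad d_{X*Y}=d_X+d_Y-d_B. \tag{1}$$
Define the *bulk decoration* by $\bar d_X=d_X-\frac12d_A-\frac12d_B$. Then (1) reads
$$\bar d_{X*Y}=\bar d_X+\bar d_Y,$$
and identity spans have bulk zero. Hence isomorphism classes of decorated spans form two categories, $\mathsf{Span}_L$ and $\mathsf{Span}_H$. Write $X^\dagger$ for the reversed span. A subcategory is *reversible* if it is closed under $\dagger$. Both $\mathsf{LagSy}$ and $\mathsf{HamSy}$ are reversible subcategories.

(In [BWY], the metric or symplectic form given by (1) is said to be the only one making the two projections Riemannian submersions or Poisson maps. This fails: every cometric $\left(\begin{smallmatrix}1&c\\c&1\end{smallmatrix}\right)$ with $|c|<1$ makes both projections $\mathbb R^2\to\mathbb R$ Riemannian submersions. We therefore take (1) as the definition of composition.)

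The *mass* $m(v)$ of a Lagrangian $L$ at $v\in T_qQ$ is its fibre Hessian, a symmetric form on $T_qQ$. Call $(Q,L)$ a *convex system* if $m>0$ everywhere. Call it *Tonelli* if, in addition, $L$ is superlinear on each fibre.

For a convex system, the fibre derivative $\mathbb FL$ is a diffeomorphism from $TQ$ onto an open set $Q^\vee\subset T^*Q$. In the Tonelli case $Q^\vee=T^*Q$. Give $Q^\vee$ the canonical symplectic form and the Legendre transform $H$ of $L$. For a leg $f:X\to A$ between convex systems, put
$$f^\vee=\mathbb FL_A\circ Tf\circ(\mathbb FL_X)^{-1}.$$

**Definition.** A span $A\xleftarrow fX\xrightarrow gB$ of convex systems is *passive* if, at every $v\in TX$, the form
$$\bar m_X=m_X-\tfrac12f^*m_A-\tfrac12g^*m_B$$
is positive semidefinite, and is positive definite on $\ker Tf$ and on $\ker Tg$. Let $\mathsf{Lag}$ consist of the passive spans. Let $\mathsf{Ton}$ consist of the passive spans of Tonelli systems for which $\bar L_X+\frac12L_A$ and $\bar L_X+\frac12L_B$ are superlinear on each fibre.

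### 1.3 New results

Section 4 defines a category $\mathsf{Ham}$ whose morphisms are spans of symplectic manifolds with Hamiltonians, glued by (1). Each object carries a *load*, which records the changes of its symplectic form that attached systems may cause. The full subcategory of objects with zero load is $\mathsf{HamSy}$.

**Theorem A (Legendre functor).**

1. The assignment $(A\leftarrow X\to B)\mapsto(A^\vee\leftarrow X^\vee\to B^\vee)$, with the explicit loads (5), is a functor $\mathscr L:\mathsf{Lag}\to\mathsf{Ham}$. On $\mathsf{LagSy}$ it is given by the formula of [BWY].
2. If configuration spaces are remembered, $\mathscr L$ is an isomorphism onto the category $\mathsf{Cot}$ of cotangent Hamiltonian spans defined in §5.3.
3. It gives a bijection on motions, including motions driven by forces at the feet. These driven motions compose functorially (Proposition 5).

**Theorem B (the domain is the largest possible).** We have subcategories $\mathsf{LagSy}\subset\mathsf{Ton}\subset\mathsf{Lag}$ of $\mathsf{Span}_L$. Every reversible subcategory of $\mathsf{Span}_L$ whose apexes are all convex lies in $\mathsf{Lag}$. If its apexes are all Tonelli, it lies in $\mathsf{Ton}$.

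**Theorem C (the target is universal).** Let $\mathcal D$ be a dagger category and $\Psi:\mathcal D\to\mathsf{Span}_H$ a functor preserving $\dagger$. Then $\Psi$ lifts to $\mathsf{Ham}$ if and only if every span in its image has symplectic apex.

**Theorem D (the original target is too small).** For every functor $\Phi:\mathsf{LagSy}\to\mathsf{HamSy}$ there is a compact connected Riemannian manifold $Q$ such that the apex of $\Phi(\mathrm{pt}\leftarrow Q\to\mathrm{pt})$ is not diffeomorphic to $T^*Q$.

Thus, while [NS] rules out one formula, Theorem D rules out every functor with the correct phase spaces. It assumes nothing about what $\Phi$ does to objects, legs, symplectic forms or Hamiltonians. Proposition 4 also extends the Nahari–Strobl criterion to all Tonelli Lagrangians.

The larger domain matters even for quadratic Lagrangians. Consider a cart of mass $M$ carrying a pendulum of mass $\mu$ at angle $\phi$. Its effective mass along the track is $M+\mu\sin^2\phi$. So the projection to the cart is not a Riemannian submersion for any metric on the track. Nevertheless, the span (cart) $\leftarrow$ (cart with pendulum) $\to\mathrm{pt}$ lies in $\mathsf{Ton}$.

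## 2. Schur complements

Let $\beta$ be a symmetric or skew bilinear form on a finite-dimensional space $U$. Let $F:U\to W$ be a linear surjection with kernel $K$.

We say that $F_!\beta$ *is defined* if $\beta|_K$ is nondegenerate. In that case $U=K\oplus K^\beta$, where $K^\beta$ is the $\beta$-orthogonal of $K$. The form $F_!\beta$ on $W$ is $\beta|_{K^\beta}$, transported by $F$. Thus there is an orthogonal decomposition
$$(U,\beta)\cong(K,\beta|_K)\perp(W,F_!\beta). \tag{2}$$
We use the same notation pointwise for submersions.

**Lemma 1.** Suppose $F_!\beta$ is defined.

(a) $\beta$ is nondegenerate if and only if $F_!\beta$ is. In the symmetric case, $\beta>0$ if and only if $\beta|_K>0$ and $F_!\beta>0$.

(b) $F_!(\beta+F^*\gamma)=F_!\beta+\gamma$.

(c) For a surjection $G:W\to W'$, we have $(GF)_!\beta=G_!F_!\beta$. Either side is defined if the other is.

(d) Let $G:U'\to W$ be linear, let $\beta'$ be a form on $U'$, and let $\pi:U'\times_WU\to U'$ be the projection. Then $\pi_!(\beta'+\beta)=\beta'+G^*F_!\beta$.

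*Proof.* Part (a) follows from (2). For (b), adding $F^*\gamma$ changes neither $\beta|_K$ nor $K^\beta$. For (c), decomposition (2) identifies $\ker GF$ with $K\perp\ker G$. For (d), it identifies the fibre product with $(K,\beta|_K)\perp(U',\beta'+G^*F_!\beta)$. ∎

A leg $f$ between Riemannian manifolds is a Riemannian submersion exactly when $f_!m_X=m_A$.

Likewise, a leg $F$ between symplectic manifolds is Poisson exactly when $F_!\omega_X=\omega_A$. Indeed, $\omega_X^{-1}$ maps the annihilator of $K=\ker TF$ onto $K^{\omega_X}$. So the pushforward of the Poisson bivector is nondegenerate exactly when $K$ is symplectic. By (2), it is then the bivector of $F_!\omega_X$.

In particular, Lemma 1 shows that $\mathsf{LagSy}$ and $\mathsf{HamSy}$ are closed under (1).

## 3. Proof of Theorem B

**Closure of $\mathsf{Lag}$.** Identities are passive, and passivity is preserved by reversal. Let $X$ and $Y$ be passive and composable, and put $P=X*Y$. Then $\bar m_P=\bar m_X+\bar m_Y\ge0$.

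Suppose $(u,w)\in TP$ is null for $\bar m_P$ and $Tf\,u=0$. Then $u$ is null for $\bar m_X$, so $u=0$. Hence $Tf'w=Tg\,u=0$. Since $w$ is null for $\bar m_Y$, we get $w=0$. The other leg is symmetric. Finally,
$$m_P=\bar m_P+\tfrac12m_A+\tfrac12m_D>0,$$
because a null vector would be null for $\bar m_P$ and killed by the left leg.

**Closure of $\mathsf{Ton}$.** Let $\phi$ be a finite convex function on a finite-dimensional space. As $s\to\infty$, the quotient $(\phi(su)-\phi(0))/s$ increases to a *slope* in $(-\infty,\infty]$. By Dini's argument on the unit sphere, $\phi$ is superlinear exactly when this slope is infinite for every $u\neq0$.

For $X,Y\in\mathsf{Ton}$ we have
$$(\bar L_P+\tfrac12L_A)(u,w)=(\bar L_X+\tfrac12L_A)(u)+\bar L_Y(w),$$
and both summands are convex. If $u\ne0$, the first has infinite slope. If $u=0$ and $w\neq0$, then $Tf'w=0$. So $\bar L_Y(sw)$ differs by a constant from $(\bar L_Y+\frac12L_B)(sw)$, which has infinite slope.

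Thus $\bar L_P+\frac12L_A$ is superlinear, and hence so is $L_P$. The other leg is symmetric. Identities of Tonelli systems clearly lie in $\mathsf{Ton}$.

**The inclusion of $\mathsf{LagSy}$.** Here $L=\frac12m(v,v)-V$, where $m$ is the metric. Riemannian submersions satisfy $f^*m_A\le m_X$ and $g^*m_B\le m_X$. Hence $\bar m_X\ge0$, and both $\bar m_X+\frac12f^*m_A$ and $\bar m_X+\frac12g^*m_B$ are at least $\frac12m_X$. This gives passivity and superlinearity.

**Maximality.** Let $X$ belong to a reversible subcategory with convex apexes. Its feet are convex, since they are the apexes of identity spans.

The $n$-th power of $X*X^\dagger$ belongs to the subcategory. Its apex contains a diagonal copy of $X$, on which its Lagrangian restricts to $2n\bar L_X+L_A$. Therefore
$$2n\,\bar m_X+f^*m_A>0\qquad\text{for all }n\ge1.$$
Dividing by $n$ and letting $n\to\infty$ gives $\bar m_X\ge0$. Taking $n=1$ gives definiteness on $\ker Tf$. If the apexes are Tonelli, $n=1$ also shows that $\bar L_X+\frac12L_A$ is superlinear. The same argument for $X^\dagger$ gives the remaining conditions. ∎

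## 4. The Hamiltonian category

**Definition.** A *load* on a symplectic manifold $(A,\omega_A)$ is a family of subsets $C_A(a)\subset\Lambda^2T_a^*A$ such that $0\in C_A(a)$ and $\omega_A+c$ is nondegenerate for every $c\in C_A(a)$. No regularity in $a$ is required.

Suppose $A$ and $B$ carry loads. A span $A\xleftarrow FX\xrightarrow GB$ in $\mathsf{Span}_H$ is *admissible* if, at each $x\in X$,
$$\begin{aligned}F_!(\omega_X+G^*c)-\omega_A&\in C_A(Fx)&&\text{for all }c\in C_B(Gx),\\ G_!(\omega_X+F^*c)-\omega_B&\in C_B(Gx)&&\text{for all }c\in C_A(Fx).\end{aligned} \tag{3}$$
This includes the requirement that these Schur complements be defined.

The objects of $\mathsf{Ham}$ are symplectic manifolds with a Hamiltonian and a load. Its morphisms are isomorphism classes of admissible spans. The apex of a span carries no load.

**Proposition 2.** $\mathsf{Ham}$ is a category under (1), and all its apexes are symplectic. Its full subcategory of objects with load $\{0\}$ is $\mathsf{HamSy}$.

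*Proof.* Taking $c=0$ in (3) and using Lemma 1(a) shows that $\omega_X$ is nondegenerate. Identities are admissible. For zero loads, (3) says exactly that $F$ and $G$ are Poisson.

Let $B\xleftarrow{F'}Y\xrightarrow{G'}D$ also be admissible. Put $P=X*Y$, with projection $\pi:P\to X$. Fix $(x,y)\in P$ and $c\in C_D(G'y)$. By admissibility of $Y$,
$$b=F'_!(\omega_Y+G'^*c)-\omega_B\in C_B(Gx).$$
Lemma 1(d) gives
$$\pi_!(\omega_P+G'^*c)=\omega_X+G^*b. \tag{4}$$
By Lemma 1(c) and admissibility of $X$, it follows that $(F\pi)_!(\omega_P+G'^*c)-\omega_A\in C_A(Fx)$. The other condition is symmetric. ∎

**Proof of Theorem C.** Necessity follows from Proposition 2. For sufficiency, let $A\xleftarrow FX\xrightarrow GB$ be the image of a morphism of $\mathcal D$.

We first show that $F_!\omega_X$ is defined. By hypothesis, $X^\dagger*X=X\times_AX$ is symplectic. Suppose $u\in\ker T_xF$ is $\omega_X$-orthogonal to $\ker T_xF$. At $(x,x)$, the tangent vector $(u,-u)$ pairs with any tangent vector $(w,w')$ to give $\omega_X(u,w-w')$. This vanishes because $w-w'\in\ker T_xF$. Hence $u=0$.

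For each object $A$ of $\mathcal D$ and each $a\in\Psi(A)$, let $C_A(a)$ consist of all forms
$$F_!\omega_X(x)-\omega_A(a),$$
where $X$ runs over the images of morphisms with left foot $A$, and $x\in F^{-1}(a)$. The identity contributes $0$. By Lemma 1(a), $C_A$ is a load.

Now take $b\in C_B(Gx)$, say $b=F'_!\omega_Y(y)-\omega_B$. Equation (4) with $c=0$, followed by Lemma 1(c), gives
$$F_!(\omega_X+G^*b)=(F\pi)_!\,\omega_{X*Y}(x,y).$$
The right side is defined by the first step, and it lies in $\omega_A+C_A(Fx)$ by construction. This is the first condition in (3). Applying it to $X^\dagger$ gives the second. ∎

**Why loads are used.** There is no largest reversible subcategory of $\mathsf{Span}_H$ with symplectic apexes. On $(T^*\mathbb R^2,\omega)$, take the two spans with identity legs and apex forms $\omega+dq_1\wedge dq_2$ and $\omega+dp_1\wedge dp_2$. Each generates such a subcategory. Their composite has the degenerate form $(dq_1-dp_2)\wedge(dp_1+dq_2)$.

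## 5. The Legendre functor

### 5.1 The tangent functor

For any Lagrangian $L$ on $Q$, define on $TQ$
$$\theta_L=\frac{\partial L}{\partial v^i}dq^i,\qquad \omega_L=-d\theta_L,\qquad E_L=v^i\frac{\partial L}{\partial v^i}-L.$$
These are linear in $L$. By the chain rule, $\theta_{L\circ Tf}=(Tf)^*\theta_L$ and $E_{L\circ Tf}=E_L\circ Tf$. Moreover, $T$ preserves legs, and $T(X\times_BY)=TX\times_{TB}TY$. Hence
$$\mathcal T:\mathsf{Span}_L\to\mathsf{Span}_H,\qquad (Q,L)\mapsto(TQ,\omega_L,E_L)$$
is a functor preserving reversal.

For a convex system, $\mathbb FL$ carries $(TQ,\omega_L,E_L)$ to $(Q^\vee,dq^i\wedge dp_i,H)$, and it carries $Tf$ to $f^\vee$. We may therefore work on tangent bundles.

### 5.2 Passivity is equivalent to admissibility

Let $\tau:TQ\to Q$ be the projection. For $v,w\in T_qQ$, let $w^\uparrow\in T_v(TQ)$ be the vertical lift of $w$. Given a symmetric form $m$ on $T_qQ$, say that a 2-form $\sigma$ on $T_v(TQ)$ *has mass $m$* if
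$$\sigma(\xi,w^\uparrow)=m(T\tau\,\xi,w)\quad\text{for all }\xi,w.$$
In coordinates this means $\sigma=m_{ij}\,dq^i\wedge dv^j+b_{ij}\,dq^i\wedge dq^j$ for some $b$.

Such a form is nondegenerate exactly when $m$ is. Masses add. Pulling a form back by $Tf$ pulls its mass back by $f$. The mass of $\omega_L$ is the mass of $L$.

For a convex system $A$, we can therefore define a load on $TA$ by
$$C_A(v)=\{\text{2-forms of mass }n-\tfrac12m_A(v)\ :\ n>0\}. \tag{5}$$

**Proposition 3.** A span of convex systems is passive if and only if its image under $\mathcal T$ is admissible for the loads (5).

*Proof.* **Step 1.** Let $\sigma$ have mass $m$ on $T_v(TX)$, and let $f:X\to A$ be a leg. We claim that $(Tf)_!\sigma$ is defined exactly when $f_!m$ is, and that it then has mass $f_!m$.

Write $J=T_v(Tf)$ and $K=\ker J$. In coordinates with $f(x,y)=x$, the space $K$ is spanned by the $\partial_y$ and the $\partial_{\dot y}$. The matrix of $\sigma|_K$ is
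$$\begin{pmatrix}*&m_{yy}\\-m_{yy}&0\end{pmatrix}.$$
It is invertible exactly when $m_{yy}$ is, which proves the first assertion.

For a vector $w$ tangent to $A$, let $\tilde w$ be its lift that is $m$-orthogonal to $\ker Tf$. Since $T\tau(K)\subset\ker Tf$, the vector $\tilde w^\uparrow$ lies in $K^\sigma$. Also $J\tilde w^\uparrow=w^\uparrow$. So for every $\xi$,
$$(J_!\sigma)(J\xi,w^\uparrow)=\sigma(\xi,\tilde w^\uparrow)=m(T\tau\,\xi,\tilde w)=(f_!m)(T\tau\,J\xi,w).$$
This proves the claim.

**Step 2.** Fix $v\in TX$. Let $c\in C_B(Tg\,v)$ have mass $n-\frac12m_B$, and put
$$\mu_n=\bar m_X+g^*n.$$
Then $\omega_X+(Tg)^*c$ has mass $\mu_n+\frac12f^*m_A$. By Step 1 and Lemma 1(b), the form
$$(Tf)_!\big(\omega_X+(Tg)^*c\big)-\omega_A$$
is defined exactly when $f_!\mu_n$ is, and it then has mass $f_!\mu_n-\frac12m_A$. So the first condition in (3) is equivalent to
$$f_!\mu_n\text{ is defined and positive definite for every }n>0. \tag{6}$$

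**Step 3.** Condition (6) holds if and only if $\mu_n>0$ for all $n>0$. The "if" direction is Lemma 1(a).

Conversely, assume (6). The restriction of $\mu_n$ to $\ker Tf$ is nondegenerate throughout the connected set $\{n>0\}$. At $n=\frac12m_B$ it equals the restriction of $m_X$, which is positive definite. It is therefore positive definite for every $n>0$, and Lemma 1(a) gives $\mu_n>0$.

Finally, $\bar m_X+g^*n>0$ for all $n>0$ exactly when $\bar m_X$ is positive semidefinite and is definite on $\ker Tg$. Exchanging $f$ and $g$ treats the second condition in (3). ∎

Together with §5.1, this proves Theorem A(1). For Riemannian systems $\mathbb FL=\flat$, so $f^\vee=\flat\circ Tf\circ\sharp$.

**Indefinite Lagrangians.** Applying Theorem C to $\mathcal T$ gives a functor to $\mathsf{Ham}$ from every reversible subcategory of $\mathsf{Span}_L$ whose apexes have nondegenerate mass, of any signature. By Lemma 1, spans of pseudo-Riemannian submersions with potentials form such a subcategory.

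### 5.3 The inverse functor

A *cotangent system* over $Q$ is an open set $U\subset T^*Q$ with a function $H$ such that the fibre Hessian $H_{pp}$ is positive definite and the velocity map $\mathbb FH:U\to TQ$ is a diffeomorphism. Give it the load consisting of all forms
$$n_{ij}\,dq^i\wedge d\Big(\frac{\partial H}{\partial p_j}\Big)+b_{ij}\,dq^i\wedge dq^j,\qquad n\text{ symmetric},\quad n>-\tfrac12H_{pp}^{-1}.$$

A map $F:U_X\to U_A$ is *kinematic* if it covers a leg $f:X\to A$ and respects velocities:
$$\mathbb FH_A\circ F=Tf\circ\mathbb FH_X.$$

The objects of $\mathsf{Cot}$ are the cotangent systems. Its morphisms are admissible spans of cotangent systems with kinematic legs, taken up to isomorphisms that are cotangent lifts of diffeomorphisms. Composition is (1), with the fibre product placed in $T^*(X\times_BY)$ by
$$(\xi,\eta)\mapsto \xi+\eta-G(\xi). \tag{7}$$
The three covectors in (7) are pulled back to $X\times_BY$.

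**Proof of Theorem A(2).** The classical Legendre transform is a bijection between convex systems and cotangent systems. Under it, $\mathbb FH=(\mathbb FL)^{-1}$ and $H_{pp}^{-1}=m$, so the load above corresponds to (5).

The kinematic maps are exactly the maps $f^\vee$. By Proposition 3, admissible spans correspond exactly to passive spans. A diffeomorphism preserves $L$ exactly when its cotangent lift preserves $(U,H)$. So $\mathscr L$ is bijective on objects and on morphisms.

Under these identifications, (7) is the fibre derivative of $L_X+L_Y-L_B$. By Theorem B and §5.1, it identifies the Hamiltonian composite with $(X*Y)^\vee$. Hence composition in $\mathsf{Cot}$ is well defined, and $\mathscr L$ preserves it. ∎

### 5.4 When the legs are Poisson

**Proposition 4.** Let $f:X\to A$ be a leg between Tonelli systems. Then $f^\vee$ is Poisson if and only if, near each point of $X$, there are coordinates with $f(x,y)=x$ in which
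$$L_X=L_A(x,\dot x)+R(x,y,\dot y)+\tfrac{d}{dt}u(x,y)$$
for some functions $R$ and $u$.

*Proof.* Take coordinates with $f(x,y)=x$ and conjugate momenta $(p,\mu)$. Write $f^\vee=(x,P)$. This map is Poisson exactly when $\{x^j,P_i\}=\delta^j_i$ and $\{P_i,P_j\}=0$. If $L_X$ has the stated form, then $P=p-\partial_xu$, and both conditions hold.

Conversely, the first condition gives $P=p+a(x,y,\mu)$. Since $f^\vee$ respects velocities, $\partial_pH_X=(\partial_pH_A)(x,P)$. Hence
$$H_X=H_A(x,P)+h(x,y,\mu).$$
On a fibre vector $(\delta p,\delta\mu)$ with $\delta P=0$, the fibre Hessian of $H_X$ equals
$$\big(v^i\,\partial^2_\mu a_i+\partial_\mu^2h\big)(\delta\mu,\delta\mu),\qquad v=(\partial_pH_A)(x,P).$$
As $p$ varies with $(x,y,\mu)$ fixed, $v$ takes every value. Positivity therefore forces $\partial_\mu^2a_i=0$. So
$$P_i=p_i+\Gamma_i^r(x,y)\mu_r+c_i(x,y).$$

The part of $\{P_i,P_j\}=0$ that is linear in the momenta says that the vector fields $\partial_{x^i}+\Gamma_i^r\partial_{y^r}$ commute. By Frobenius' theorem, we may choose $y$ so that $\Gamma=0$. The remaining part then says $\partial_{x^i}c_j=\partial_{x^j}c_i$, so locally $c=-\partial_xu$. Taking the Legendre transform of $H_A(x,p-\partial_xu)+h(x,y,\mu)$ gives the stated form. ∎

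For Riemannian submersions, this recovers the flatness criterion of [NS].

## 6. Driven motions

For a smooth curve $x$ in a decorated manifold, define a covector field along $x$ by
$$\mathcal E_L(x)=\Big(\frac d{dt}\frac{\partial L}{\partial v^i}-\frac{\partial L}{\partial q^i}\Big)dq^i,\qquad \mathcal E_{(\omega,H)}(x)=dH-\iota_{\dot x}\omega.$$
Both are linear in the decoration and commute with pullback. The motions of [BWY] are the solutions of $\mathcal E_{d_X}(x)=0$.

Fix a time interval. A *signal* at $A$ is a smooth curve $\alpha$ in $T^*A$, that is, a path together with a force along it. A *driven motion* of $A\xleftarrow fX\xrightarrow gB$ with signals $(\alpha,\beta)$ is a curve $x$ in $X$ such that $\alpha$ lies over $f\circ x$, $\beta$ lies over $g\circ x$, and
$$\mathcal E_{\bar d_X}(x)=f^*\alpha-g^*\beta. \tag{8}$$

A Lagrangian signal $\alpha$ over a path $a$ determines a Hamiltonian signal $\hat\alpha=\tau^*\alpha$ over the path $\dot a$ in $TA\cong A^\vee$.

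Part (a) below is the usual Lagrange multiplier argument for interconnection; compare [JY, SJ].

**Proposition 5.**

(a) For either kind of decoration, $(x,y)$ is a driven motion of $X*Y$ with signals $(\alpha,\gamma)$ if and only if there is a signal $\beta$ such that $x$ is a driven motion with signals $(\alpha,\beta)$ and $y$ is a driven motion with signals $(\beta,\gamma)$. This $\beta$ is unique. Sending a span to the set of signal pairs of its driven motions is therefore a functor to sets and relations.

(b) For a span in $\mathsf{Lag}$, the map $x\mapsto\mathbb FL_X(\dot x)$ is a bijection from its driven motions with signals $(\alpha,\beta)$ to those of $\mathscr LX$ with signals $(\hat\alpha,\hat\beta)$. It is also a bijection on motions in the sense of [BWY].

*Proof.* (a) By additivity of the bulk, equation (8) for $X*Y$ says that the covector
$$\big(\mathcal E_{\bar d_X}(x)-f^*\alpha,\ \mathcal E_{\bar d_Y}(y)+g'^*\gamma\big)$$
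on $X\times Y$ annihilates $T(X\times_BY)$. The map $\beta\mapsto(-g^*\beta,f'^*\beta)$ is an isomorphism from the pullback of $T^*B$ onto this conormal bundle. This gives the equivalence, as well as uniqueness and smoothness of $\beta$. For an identity span, (8) reads $\alpha=\beta$.

(b) Let $L$ be any Lagrangian, let $z=(q,v)$ be any curve in $TQ$, and put $p_i=\partial L/\partial v^i$. Then
$$\mathcal E_{(\omega_L,E_L)}(z)=\Big(\dot p_i-\frac{\partial L}{\partial q^i}\Big)dq^i+(v^i-\dot q^i)\,dp_i. \tag{9}$$
For $z=\dot x$, this equals $\tau^*\mathcal E_L(x)$. So $x$ solves the Lagrangian equation exactly when $\dot x$ solves the Hamiltonian one.

It remains to show that every Hamiltonian solution $z$ has the form $\dot x$. Call a covector on a tangent bundle *semibasic* if it kills vertical vectors. The curve $z$ projects to velocity curves $\dot a$ and $\dot b$ in the feet. By (8),
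$$\mathcal E_{d_X}(z)=(Tf)^*\big(\tfrac12\mathcal E_{d_A}(\dot a)+\hat\alpha\big)+(Tg)^*\big(\tfrac12\mathcal E_{d_B}(\dot b)-\hat\beta\big).$$
By (9), the right side is semibasic. Since $m_X$ is nondegenerate, $(dq,dp)$ is a coframe on $TX$, so (9) forces $v=\dot q$. The same conclusion holds when $\mathcal E_{d_X}(z)=0$. ∎

This completes the proof of Theorem A.

## 7. Proof of Theorem D

All cohomology has real coefficients, so the first Pontryagin class $p_1$ is additive. We use the following result.

**Bott's vanishing theorem [B].** If $\mathcal F\subset TN$ is an involutive subbundle of corank $r$, then every product of real Pontryagin classes of $TN/\mathcal F$ of cohomological degree greater than $2r$ vanishes.

**Lemma 6.** Let $F:N\to W$ be a Poisson leg between symplectic manifolds, and suppose $K=\ker TF$ has rank $8$. Then $p_1(K)^5=0$.

*Proof.* By §2, $TN=K\oplus K^\omega$. The bundle $K^\omega$ is spanned by the Hamiltonian vector fields of the functions $u\circ F$. These functions are closed under the Poisson bracket, so $K^\omega$ is involutive. Its normal bundle is isomorphic to $K$. The class $p_1(K)^5$ has degree $20>16$, so it vanishes by Bott's theorem. ∎

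Now put
$$Z=\mathbb{CP}^{10},\qquad X=\mathbb P\big(\mathcal O(-1)\oplus\mathcal O\oplus\mathcal O(1)\big)\xrightarrow{\ f\ }Z.$$
Let $X_k$ be the $k$-fold fibre power of $X$ over $Z$, with $X_0=Z$. It is compact and connected, of real dimension $20+4k$.

**Lemma 7.** Let $k\geq1$.

(a) If $b\in H^4(X_k)$ and $b^5=0$, then $b=0$.

(b) The tangent bundle of the manifold $T^*X_k$ satisfies $p_1^k\neq0$.

*Proof.* (a) Let $t=c_1(\mathcal O(1))$. Let $x_i$ be the first Chern class of the tautological line bundle of the $i$-th factor. By Leray–Hirsch, $b=\varphi(t,x_1,\dots,x_k)$ for a homogeneous quadratic polynomial $\varphi$.

For each $\epsilon\in\{-1,0,1\}^k$, the summands $\mathcal O(\epsilon_i)$ define a section $s_\epsilon:Z\to X_k$ with $s_\epsilon^*x_i=\epsilon_it$. Hence
$$0=s_\epsilon^*b^5=\varphi(1,\epsilon)^5\,t^{10}.$$
Since $t^{10}\ne0$, the polynomial $\varphi(1,\cdot)$ vanishes on $\{-1,0,1\}^k$. It has degree at most two in each variable, so it is zero. Thus $b=0$.

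(b) Along the zero section, $T(T^*X_k)\cong TX_k\oplus TX_k$. Restrict further to a fibre $(\mathbb{CP}^2)^k$ of $X_k\to Z$, whose normal bundle in $X_k$ is trivial. Since $p_1(\mathbb{CP}^2)=3x^2$, the class $p_1$ restricts to $6\sum_ix_i^2$. Its $k$-th power is $6^kk!\prod_ix_i^2\neq0$. ∎

**Proof of Theorem D.** Choose a metric on $Z$. Lift it to a complement of $\ker Tf$, and add any metric on $\ker Tf$ orthogonally. This makes $f$ a Riemannian submersion. With zero potentials, consider the following morphisms of $\mathsf{LagSy}$:
$$I=(\mathrm{pt}\leftarrow Z\xrightarrow{\mathrm{id}}Z),\qquad S=(Z\xleftarrow fX\xrightarrow fZ).$$
The composite $I*S^{*k}*I^\dagger$ is the closed system $\mathrm{pt}\leftarrow X_k\to\mathrm{pt}$.

Let $W=\Phi(Z)$. Let $M$, $N$ and $M'$ be the apexes of $\Phi(I)$, $\Phi(S)$ and $\Phi(I^\dagger)$. By functoriality, the image of the closed system has apex
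$$P_k=M\times_W\underbrace{N\times_W\cdots\times_WN}_{k}\times_WM'.$$
Suppose that $P_k$ is diffeomorphic to $T^*X_k$ for both $k=0$ and $k=21$. We derive a contradiction.

Let $K\subset TN$ and $K'\subset TM'$ be the kernels of the differentials of the left legs $N\to W$ and $M'\to W$. Then
$$\dim P_k=\dim P_0+k\operatorname{rank}K.$$
Since $\dim T^*X_k=40+8k$, we get $\operatorname{rank}K=8$. Also, $P_0$ submerses onto $M$ and onto $M'$, so
$$\dim(M\times M')\le80.$$

Take $k=21$. Forgetting the factors of $P_k$ one at a time from the right gives a tower of submersions ending at $M$. The vertical bundles of this tower are pullbacks of $K'$ and $K$. Therefore
$$p_1(TP_k)=\pi_M^*p_1(TM)+\sum_{i=1}^k\pi_i^*p_1(K)+\pi_{M'}^*p_1(K'),$$
where $\pi_i$ is the projection to the $i$-th copy of $N$.

By Lemma 6, each class $\pi_i^*p_1(K)$ has vanishing fifth power. Since $P_k$ is homotopy equivalent to $X_k$, Lemma 7(a) shows that each of these classes is zero. So $p_1(TP_k)$ is pulled back from $M\times M'$.

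Its $21$st power has degree $84>80$ and therefore vanishes. This contradicts Lemma 7(b). Hence the theorem holds with $Q=X_0$ or $Q=X_{21}$. ∎

This proof uses only that legs in $\mathsf{HamSy}$ are Poisson and that composites are smooth fibre products. It therefore also applies if (1) is replaced by any other rule for the symplectic form and Hamiltonian of a composite.
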